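\documentclass{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\FC{\mathrm{FC}}
\def\Aut{\mathrm{Aut}}
\def\E{\mathop{\mathbb E}}
\def\CC{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\par\noindent{\em Proof. }}
\def\pfclaim{\par\noindent{\em Proof of Claim. }}

\title{Polynomial bounds for centralizers of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a periodic group with an involutory automorphism having at most $n$ fixed points. It is shown that $G$ has a characteristic subgroup $H$, nilpotent of class at most two, such that $|G:H|\cdot|H'|\le n^{24}$, and that $H$ is defined by a parameter-free formula depending only on $n$. The same holds for definable automorphisms of pseudo-finite groups. This gives polynomial bounds in theorems of Hartley and Meixner and of Hempel and Palac\'in. The main ingredient is a polynomial form of P.~M.~Neumann's theorem on the commuting probability of a finite group.
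\end{abstract}

\maketitle

\section{Introduction}

A periodic group $G$ with an involutory automorphism $\alpha$ fixing only $n$ elements is close to being abelian. It is locally finite by a theorem of Shunkov \cite{Shunkov}, and Hartley and Meixner \cite{HarMei} found in it a nilpotent subgroup of class at most two whose index is bounded in terms of $n$. Working with pseudo-finite groups, Hempel and Palac\'in \cite[Theorem 2.15]{HP} obtained a characteristic definable subgroup $H$ for which both $|G:H|$ and $|H'|$ are bounded by a function of $n$. Their function comes from compactness and is not explicit, and they point out that their method does not provide a defining formula depending only on $n$.

Some quantitative information is available for finite groups. Guralnick and Robinson \cite{GR2} proved that the Fitting subgroup has index less than $|C_G(i)|^4$ for any involution $i$ of $G$, but this gives no information when $G$ is nilpotent. On the other hand, a count going back to Brauer and Fowler \cite{BF} shows that two random elements of $G$ commute with probability at least $1/n^2$, see also \cite{Mann}. One can then apply a theorem of P.~M.~Neumann \cite{Neu}, see also \cite{Eb}, by which a finite group with commuting probability bounded from below has a normal subgroup of class at most two with bounded index and bounded derived subgroup. This route is effective. However, it passes through a bound for the derived subgroup of a group whose conjugacy classes have size at most $m$, and such bounds necessarily have the shape $m^{c\log m}$, see \cite{GM}. We know of no earlier polynomial bound, in either setting, for the index of a subgroup of class two, or for $|G:H|$ and $|H'|$ simultaneously.

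In this paper we prove such bounds. Our main result, Theorem \ref{ThmMain}, states that $G$ has a subnormal subgroup $B$ and a characteristic subgroup $H$, both nilpotent of class at most two, with
$$
|G:B|\cdot|B'|\le n^8 \qquad\text{and}\qquad |G:H|\cdot|H'|\le n^{24}.
$$
Moreover, $H$ is defined without parameters by a formula depending only on $n$, and the result extends to pseudo-periodic groups. We do not claim that the exponents are optimal, but neither can be less than $3$. The subgroups $\FC(G)$ and $[G,\alpha]$ studied in \cite{HP} cannot play the role of $H$. Indeed, we show in Section 5 that the largest possible order of $[G,\alpha]'$ lies between $n^{c\log n}$ and $n^{C\log n}$ for suitable positive constants. This also removes the hypothesis on the exponent of the group from \cite[Corollary 2.17]{HP}.

In Section 2 we prove a polynomial version of Neumann's theorem. Its model is the linear relation between the slice rank and the analytic rank of a trilinear form over a finite field, due to Adiprasito, Kazhdan and Ziegler \cite{AKZ} and to Cohen and Moshkovitz \cite{CM}. We borrow two ideas from Lampert's proof \cite{Lam} of that relation: averaging over the zeros of a bilinear map, which he traces to Moshkovitz and Zhu, and comparing the ranks of $y$ and $x+y$, which comes from Haramaty and Shpilka. In Section 3 we pass from subnormal to characteristic subgroups at the price of cubing the bound. Results of this kind were proved by Chermak and Delgado \cite{CD} for abelian subgroups and, with superpolynomial bounds, by Khukhro and Makarenko \cite{KM} for multilinear commutator identities. Our argument adapts to groups the optimal filtrations of Kempf \cite{Kempf} and Derksen \cite{Der}; the convexity it relies on is familiar for modular lattices, see \cite{Cor}. Section 4 contains the main theorem. Unlike the corresponding result of \cite{HP}, it depends on the Classification of Finite Simple Groups, which enters only through Fact \ref{FactGR}.

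Throughout, {\em class two} means nilpotent of class at most two, and an automorphism $\alpha$ is {\em involutory} if $\alpha^2=1$. For a subgroup $B$ of a group $G$ we write
$$
w_G(B)=|G:B|\cdot|B'|.
$$
If $G$ is finite, this equals $|G|/|B:B'|$. Logarithms are to base $2$, and $\E$ denotes the average over a finite set. Definability refers to the pure language of groups and allows parameters unless stated otherwise.

\section{Commuting pairs in finite groups}

For a finite group $G$, let $k(G)$ be its number of conjugacy classes and put $\kappa(G)=|G|/k(G)$. This is the average size of a conjugacy class. Since $G$ has $k(G)|G|$ commuting pairs, it is also the inverse of the commuting probability. If $F$ is a subgroup of $G$, then $|C_G(x)|\le|G:F|\,|C_F(x)|$ for all $x$ in $G$. Applying this in each coordinate of a commuting pair gives the standard inequality $\kappa(F)\le\kappa(G)$.

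We first find a large subgroup in which a uniformly chosen element has a small conjugacy class.

\begin{lemma}\label{LemAverage}
Any finite group $G$ has a subgroup $A$ such that
$$
\log|G:A|+2\E_{x\in A}\log|x^A|\le 3\log\kappa(G).
$$
\end{lemma}
\pf Choose a commuting pair $(x,y)$ uniformly at random. Each conjugacy class contributes exactly $|G|$ pairs, so the class of $x$ is uniformly distributed among the $k(G)$ classes. By concavity of the logarithm, the expected value of $\log|x^G|$ is at most $\log\kappa(G)$, and the same holds for $y$. Once $y$ is given, $x$ is uniformly distributed in $C_G(y)$. Hence for some $y$ we have
$$
\log|y^G|+2\E_{x\in C_G(y)}\log|x^G|\le3\log\kappa(G),
$$
and we take $A=C_G(y)$. \qed

The next lemma is the heart of the proof.

\begin{lemma}\label{LemKey}
Any finite nilpotent group $A$ has a normal subgroup $B$ such that
$$
\log w_A(B)\le 2\E_{y\in A}\log|y^A|.
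$$
\end{lemma}
\pf Consider all pairs $(B,I)$ of normal subgroups of $A$ with $I\le B$. For $y$ in $A$, let $C_B(y/I)$ be the subgroup $\{b\in B:[y,b]\in I\}$, and set
\begin{align*}
\Phi(B,I)&=\E_{y\in A}\log|B:C_B(y/I)|,\\
\Psi(B,I)&=\log|A:B|+\log|I|+2\Phi(B,I).
\end{align*}
Choose a pair minimizing $\Psi$ and, subject to this, minimizing $|B:I|$. It suffices to show that $B/I$ is abelian, since then $\log w_A(B)\le\Psi(B,I)\le\Psi(A,1)=2\E_{y}\log|y^A|$.

Suppose that it is not, and let $Z/I$ be the center of $B/I$. As $B/Z$ is a non-trivial normal subgroup of the nilpotent group $A/Z$, there is some $x$ in $B\setminus Z$ with $[x,A]\le Z$. The map $b\mapsto[x,b]I$ is then a non-trivial homomorphism from $B$ to $Z/I$. Let $C$ be its kernel and $J/I$ its image, and put
$$
q=|B:C|=|J:I|>1.
$$
Every $A$-conjugate of $x$ lies in $xZ$ and so defines the same homomorphism. Therefore $C$ and $J$ are normal in $A$, and both $(C,I)$ and $(B,J)$ are among the pairs considered.

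For $y$ in $A$, write $K(y)=C_B(y/I)$ and $D(y)=C_B(y/J)$, so that $K(y)\le D(y)$. Since $x$ centralizes $B/J$, we have $D(y)=D(xy)$. Moreover, an element commuting with $y$ modulo $I$ commutes with $x$ modulo $I$ if and only if it commutes with $xy$ modulo $I$. Thus $K(y)\cap C=K(y)\cap K(xy)$. As $K(y)$ and $K(xy)$ are both subgroups of $D(xy)$, it follows that
$$
|K(y):K(y)\cap C|\le|D(xy):K(xy)|.
$$
Take logarithms and average over $y$ in $A$. The left-hand side equals $q\,|C:K(y)\cap C|/|B:K(y)|$, and $xy$ runs through $A$ when $y$ does. So we obtain
$$
\log q+\Phi(C,I)-\Phi(B,I)\le\Phi(B,I)-\Phi(B,J).
$$
Consequently,
\begin{align*}
\Psi(C,I)+\Psi(B,J)&=2\log|A:B|+2\log|I|+2\big(\log q+\Phi(C,I)+\Phi(B,J)\big)\\
&\le2\Psi(B,I).
\end{align*}
Hence both $(C,I)$ and $(B,J)$ minimize $\Psi$ as well. Since $|C:I|<|B:I|$, this contradicts our choice. \qed

The reduction to class two costs nothing, by an observation of Thompson \cite{Tho}, see also \cite{Sab}. We include the short argument.

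\begin{lemma}\label{LemThompson}
Any finite nilpotent group $X$ has a subgroup $B$ of class two with $|B:B'|\ge|X:X'|$.
\end{lemma}
\pf Let $B$ be a minimal subgroup satisfying the inequality, and suppose that $[B',B]$ is non-trivial. Choose a normal subgroup $J$ of $B$ of prime index in $[B',B]$. Commutation induces a non-trivial bimultiplicative map $B'\times B\to[B',B]/J$. Let $U\le B'$ and $B_1\le B$ be its two kernels. As the target has prime order, $|B':U|=|B:B_1|>1$. We have $[B_1,B,B_1]\le[B',B_1]\le J$, so $[B_1',B]\le J$ by the three subgroup lemma. Thus $B_1'\le U$ and $|B_1:B_1'|\ge|B_1|/|U|=|B:B'|$, contradicting minimality. \qed

\begin{prop}\label{PropNilp}
Any finite nilpotent group $G$ has a subgroup $B$ of class two with $w_G(B)\le\kappa(G)^3$.
\end{prop}
\pf Take $A$ as in Lemma \ref{LemAverage}. Lemma \ref{LemKey} yields a subgroup $X$ of $A$ with $w_G(X)=|G:A|\,w_A(X)\le\kappa(G)^3$. Now apply Lemma \ref{LemThompson} to $X$. \qed

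To deal with arbitrary finite groups we use a result of Guralnick and Robinson \cite[Theorem 10]{GR1}.

\begin{fact}\label{FactGR}
If $G$ is a finite group with Fitting subgroup $F$, then $k(G)^2\le|G|\,k(F)$. Equivalently, $|G:F|\,\kappa(F)\le\kappa(G)^2$.
\end{fact}

\begin{theorem}\label{ThmNeumann}
Any finite group $G$ has a subnormal subgroup $B$ of class two with $w_G(B)\le\kappa(G)^4$.
\end{theorem}
\pf Apply Proposition \ref{PropNilp} to the Fitting subgroup $F$. The resulting subgroup $B$ is subnormal in $F$, hence in $G$, and
$$
w_G(B)\le|G:F|\,\kappa(F)^3\le\kappa(G)^2\kappa(F)^2\le\kappa(G)^4
$$
by Fact \ref{FactGR}. \qed

\begin{remark}
Conversely, any subgroup $B$ satisfies $\kappa(B)\le|B'|$, and so $\kappa(G)\le|G:B|^2\kappa(B)\le w_G(B)^2$. Thus $\kappa(G)$ and the least value of $w_G$ are polynomially related.
\end{remark}

\section{From subnormal to characteristic subgroups}

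In this section $G$ is an arbitrary, possibly infinite, group. We replace a single subgroup by a chain of subgroups with real weights, because two such chains have a midpoint.

Let $N_0\le N_1$ be normal subgroups of $G$ with $|N_1:N_0|$ finite. A {\em filtration from $N_1$ to $N_0$} is a non-increasing, left-continuous step function $X$ on $[0,1]$ whose values are normal subgroups of $G$ between $N_0$ and $N_1$, and such that $X(0)=N_1$. We set
$$
L(X)=\int_0^1\log|X(t):N_0|\,dt\qquad\text{and}\qquad Q(X)=\int_0^12t\log|X(t):N_0|\,dt.
$$
The {\em midpoint} of two filtrations $X$ and $Y$ from $N_1$ to $N_0$ is given by
$$
(X*Y)(t)=\prod\big\{X(t_1)\cap Y(t_2)\ :\ t_1,t_2\in[0,1],\ t_1+t_2\ge2t\big\}.
$$

\begin{lemma}\label{LemMid}
The midpoint $X*Y$ is a filtration from $N_1$ to $N_0$, and
$$
2L(X*Y)=L(X)+L(Y),\qquad 2Q(X*Y)\le Q(X)+Q(Y).
$$
The inequality is strict unless $X=Y$.
\end{lemma}
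\pf Choose $0=p_0<p_1<\dots<p_k=1$ such that $X$ and $Y$ are constant on each interval $(p_{i-1},p_i]$. Put $X_i=X(p_i)$ and $Y_i=Y(p_i)$ for $i\le k$, and $X_{k+1}=Y_{k+1}=N_0$. Set $P_{i,j}=X_i\cap Y_j$ and
$$
m_{i,j}=\log|P_{i,j}:P_{i+1,j}P_{i,j+1}|\qquad(0\le i,j\le k).
$$
For an upward closed subset $U$ of $\{0,\dots,k\}^2$, let $P(U)$ be the product of $N_0$ and all $P_{i,j}$ with $(i,j)$ in $U$. We show by induction on $|U|$ that
\begin{equation}\label{EqCount}
\log|P(U):N_0|=\sum_{(i,j)\in U}m_{i,j}.
\end{equation}
Let $(i,j)$ be a minimal element of $U$ and let $V=U\setminus\{(i,j)\}$. Then
$$
P_{i+1,j}P_{i,j+1}\le P(V)\le X_{i+1}Y_{j+1}.
$$
Using Dedekind's law twice, we get
$$
X_i\cap Y_j\cap X_{i+1}Y_{j+1}=Y_j\cap X_{i+1}P_{i,j+1}=P_{i+1,j}P_{i,j+1}.
$$
So $P_{i,j}\cap P(V)=P_{i+1,j}P_{i,j+1}$ and $\log|P(U):P(V)|=m_{i,j}$, which proves (\ref{EqCount}).

Now, $X(t)$, $Y(t)$ and $(X*Y)(t)$ are the groups $P(U)$ for the sets $U$ given respectively by $p_i\ge t$, by $p_j\ge t$ and by $(p_i+p_j)/2\ge t$. In particular, $X*Y$ is a filtration. Integrating (\ref{EqCount}) gives $L(X)=\sum m_{i,j}p_i$ and $Q(X)=\sum m_{i,j}p_i^2$. The same formulas hold for $Y$ with $p_j$, and for $X*Y$ with $(p_i+p_j)/2$, in place of $p_i$. This yields the equality for $L$, as well as
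$$
Q(X)+Q(Y)-2Q(X*Y)=\tfrac12\sum m_{i,j}(p_i-p_j)^2.
$$
If the sum vanishes, then $m_{i,j}=0$ for $i\neq j$. By (\ref{EqCount}), the groups $X_i$, $Y_i$ and $X_i\cap Y_i$ then have the same order modulo $N_0$ for each $i$, whence $X=Y$. \qed

\begin{defn}
An {\em admissible pair} for $G$ is a pair $(A,I)$ of non-increasing, left-continuous functions on $(0,1]$, each taking finitely many values, such that every $A(t)$ is a normal subgroup of finite index, every $I(t)$ is a finite normal subgroup, and
\begin{enumerate}[(a)]
\item $[A(s),A(t)]\le I(s+t-1)$ whenever $s+t>1$;
\item $[A(r),A(s),A(t)]=1$ whenever $r+s+t>2$.
\end{enumerate}
Its {\em cost} is $\int_0^1\log\big(|G:A(t)|\cdot|I(t)|\big)\,dt$.
\end{defn}

\begin{lemma}\label{LemCanon}
If $G$ has an admissible pair of cost at most $c$, then it has one of cost at most $c$ all of whose values are characteristic subgroups.
\end{lemma}
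\pf Let $(A,I)$ be the given pair. We begin by confining it to two finite lattices, a step which is only needed when $G$ is infinite.

The derived subgroups of the finite index subgroups of $G$ form a downward directed family, and its member $A(1)'$ is finite. So the family has a least member $D$, which is finite and characteristic. Let $N$ be a normal subgroup of finite index with $N'=D$, and let $F=\FC(G)$ be the subgroup of elements with finitely many conjugates. Then $F$ contains $N$. It also contains every $A(t)$, since $[A(t),A(1)]$ is finite by (a). The group $F/D$ has finite conjugacy classes and an abelian subgroup of finite index, so its center $Z_0/D$ has finite index. Hence $F'$ is finite by Schur's theorem. Thus $Z=C_{Z_0}(F')$ is a characteristic subgroup of finite index in $G$, with
$$
[Z,F]\le D\qquad\text{and}\qquad[Z,F']=1.
$$
As $D\le A(1)'\le[A(s),A(t)]$, we have $[A(s)Z,A(t)Z]=[A(s),A(t)]$. This subgroup lies in $F'$ and so is centralized by $Z$. Therefore, replacing $A(t)$ by $A(t)Z$ and $I(t)$ by $I(t)\cap F'$ preserves (a) and (b), and it does not increase the cost.

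Let $\mathcal A$ be the set of pairs $(A,I)$, where $A$ is a filtration from $G$ to $Z$ and $I$ is a filtration from $F'$ to $1$, whose restriction to $(0,1]$ is admissible of cost at most $c$. We have just seen that $\mathcal A$ is non-empty. The cost of such a pair equals $\log|G:Z|-L(A)+L(I)$.

\begin{claim}
If $(A_1,I_1)$ and $(A_2,I_2)$ belong to $\mathcal A$, then so does $(A_1*A_2,I_1*I_2)$.
\end{claim}
\pfclaim The cost is at most $c$ by Lemma \ref{LemMid}. Commutators distribute over products of normal subgroups, so it is enough to check (a) and (b) on the factors defining the midpoint.

Suppose that $s+t>1$, that $s_1+s_2\ge2s$ and that $t_1+t_2\ge2t$. Put
$$
W=[A_1(s_1)\cap A_2(s_2),\,A_1(t_1)\cap A_2(t_2)]
$$
and $u_j=\max\{s_j+t_j-1,0\}$. Then $u_1+u_2\ge2(s+t-1)>0$. If $u_j>0$, then $W\le I_j(u_j)$ by (a). This happens for at least one $j$, so $W$ lies in $F'=I_1(0)=I_2(0)$. In all cases we get
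$$
W\le I_1(u_1)\cap I_2(u_2)\le(I_1*I_2)(s+t-1),
$$
which is (a). If $r+s+t>2$ and also $r_1+r_2\ge2r$, then $r_j+s_j+t_j>2$ for some $j$. The corresponding triple commutator is then trivial by (b) for $A_j$.
\qed$_{\mbox{Claim}}$

Next, we check that $Q(A)+Q(I)$ attains its infimum on $\mathcal A$. A filtration is determined by its chain of values, for which there are finitely many possibilities, and by the points at which it jumps. So a minimizing sequence $(A_n,I_n)$ has a subsequence along which the two chains are constant and the jump points converge. Along it, there are filtrations $A$ and $I$ such that, for each $t$ outside a finite set $E$, we have $A_n(t)=A(t)$ and $I_n(t)=I(t)$ for all large $n$. By bounded convergence, the values of $L$ and $Q$ converge. Conditions (a) and (b) hold for $(A,I)$ whenever the arguments involved avoid $E$. Hence they always hold, by left-continuity, since we may decrease $r$, $s$ and $t$ slightly. Thus $(A,I)$ is a minimizer in $\mathcal A$.

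By the claim and Lemma \ref{LemMid}, the minimizer is unique. As $Z$ and $F'$ are characteristic, $\Aut(G)$ permutes $\mathcal A$ and preserves $Q$. So it fixes the minimizer, whose values are therefore characteristic. \qed

\begin{prop}\label{PropChar}
Let $B$ be a subnormal subgroup of class two of a group $G$, with $w_G(B)$ finite. Then $G$ has a definable characteristic subgroup $H$ of class two with $w_G(H)\le w_G(B)^3$.
\end{prop}
\pf Let $B=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_l=G$. The constant pair $(B,B')$ is admissible for $G_0$ and has cost $\log|B'|$. An admissible pair for $G_j$ consisting of characteristic subgroups is also admissible for $G_{j+1}$, and its cost there is larger by $\log|G_{j+1}:G_j|$. Applying Lemma \ref{LemCanon} at each step, we reach an admissible pair $(A,I)$ for $G$ which consists of characteristic subgroups and has cost at most $\log w_G(B)$.

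Choose $\varepsilon>0$ such that $A$ is constant on $(\frac23,\frac23+\varepsilon]$, and let $H_0=A(\frac23+\varepsilon)$. This group has class two by (b). We have $A(t)\le H_0$ for $t>\frac23$, and (a) gives $H_0'\le I(\frac13+2\varepsilon)\le I(t)$ for $t\le\frac13$. So the cost is at least $\frac13\log|G:H_0|+\frac13\log|H_0'|$, that is, $w_G(H_0)\le w_G(B)^3$.

To obtain a definable subgroup, put $D=H_0'$ and let $C$ be the intersection of the subgroups $C_G(D)\cap C_G(h/D)$ for $h$ in $H_0$. These are definable, as $D$ is finite, and they all contain the finite index subgroup $H_0$. So the intersection is a finite one and $C$ is definable. Then $H=\{g\in C:[g,C]\le D\}$ is a definable characteristic subgroup containing $H_0$, and $H'=D$ is central in it. \qed

This gives the characteristic version of Theorem \ref{ThmNeumann}.

\begin{cor}\label{CorNeumann}
Any finite group $G$ has a characteristic subgroup $H$ of class two with $w_G(H)\le\kappa(G)^{10}$.
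\end{cor}
\pf By Propositions \ref{PropNilp} and \ref{PropChar}, the Fitting subgroup $F$ has a characteristic subgroup $H$ of class two with $w_F(H)\le\kappa(F)^9$. Fact \ref{FactGR} gives $w_G(H)\le|G:F|\,\kappa(F)^9\le\kappa(G)^{10}$. \qed

For a natural number $m$, let $\CC_m$ be the class of all groups $G$ having a subnormal subgroup $B$ of class two with $w_G(B)\le m$.

\begin{lemma}\label{LemUniform}
The class $\CC_m$ is axiomatized by universal sentences. Moreover, there is a parameter-free formula $\psi_m(x)$ which defines, in every group $G$ of $\CC_m$, a subgroup $H$ of class two with $w_G(H)\le m^3$.
\end{lemma}
\pf Intersecting with $B$ shows that $\CC_m$ is closed under subgroups. It is closed under ultraproducts because a subnormal series from $B$ to $G$ without repetitions has length at most $\log m$. The first assertion follows.

For a parameter-free formula $\theta(x)$, let $\sigma_\theta$ be a sentence stating that $\theta$ defines a subgroup $H$ of class two with $w_G(H)\le m^3$. This is first-order, since $|H'|\le j$ means that some subgroup with at most $j$ elements contains all commutators of $H$. Given $G$ in $\CC_m$, take an $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous elementary extension. It lies in $\CC_m$, so Proposition \ref{PropChar} applies to it. In such a model, a definable set invariant under all automorphisms is definable without parameters. Hence $G$ satisfies some $\sigma_\theta$. By compactness, there are $\theta_1,\dots,\theta_l$ such that every group in $\CC_m$ satisfies some $\sigma_{\theta_i}$. Let $\psi_m(x)$ say that $\theta_i(x)$ holds for the least such $i$. \qed

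\section{Involutory automorphisms with few fixed points}

As in \cite{HP}, an infinite group is {\em pseudo-periodic} if it is elementarily equivalent to an ultraproduct of periodic groups. This includes all pseudo-finite groups. The link with Section 2 is the following form of the count of Brauer and Fowler \cite{BF}.

\begin{lemma}\label{LemBF}
If a finite group $G$ has an involutory automorphism $\alpha$ with $|C_G(\alpha)|\le n$, then $\kappa(G)\le n^2$.
\end{lemma}
\pf The set $S$ of elements inverted by $\alpha$ contains the $|G:C_G(\alpha)|$ elements of the form $g^{-1}g^\alpha$, so $|S|\ge|G|/n$. If $x=st^{-1}$ with $s$ and $t$ in $S$, then $x^\alpha=s^{-1}t=(x^{-1})^s$. For a given $x$, this confines $s$ to a single coset of $C_G(x)$. Therefore $|S|^2\le\sum_{x\in G}|C_G(x)|=k(G)|G|$. \qed

The passage to infinite groups rests on Shunkov's theorem \cite{Shunkov}.

\begin{fact}\label{FactShunkov}
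A periodic group in which some involution has a finite centralizer is locally finite.
\end{fact}

We can now prove the main result.

\begin{theorem}\label{ThmMain}
For every $n$ there is a parameter-free formula $\phi_n(x)$ with the following property. Let $G$ be a periodic group with an involutory automorphism $\alpha$, or a pseudo-periodic group with a definable involutory automorphism $\alpha$, and suppose that $|C_G(\alpha)|\le n$. Then:
\begin{enumerate}
\item $G$ has a subnormal subgroup $B$ of class two with $|G:B|\cdot|B'|\le n^8$;
\item $\phi_n(x)$ defines a characteristic subgroup $H$ of $G$ of class two with
$$
|G:H|\cdot|H'|\le n^{24}.
$$
\end{enumerate}
If $G$ is finite, it also has a characteristic subgroup $H$ of class two with $|G:H|\cdot|H'|\le n^{20}$.
\end{theorem}
\pf Put $m=n^8$. Assertion (1) says that $G$ belongs to $\CC_m$, and then (2) follows from Lemma \ref{LemUniform} with $\phi_n=\psi_m$.

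If $G$ is finite, then $\kappa(G)\le n^2$ by Lemma \ref{LemBF}. So Theorem \ref{ThmNeumann} gives (1), and Corollary \ref{CorNeumann} gives the last assertion.

Suppose that $G$ is periodic. Fact \ref{FactShunkov}, applied to the semi-direct product of $G$ with a group of order two acting as $\alpha$, shows that $G$ is locally finite. Thus every finite subset of $G$ lies in a finite $\alpha$-invariant subgroup, which belongs to $\CC_m$ by the finite case. Since $\CC_m$ is universally axiomatized, $G$ belongs to it too.

Finally, let $G$ be elementarily equivalent to an ultraproduct of periodic groups $G_i$, and let $\alpha$ be defined by a formula $\chi(x,y,\bar a)$. There is a sentence stating that, for some $\bar z$, the formula $\chi(x,y,\bar z)$ defines an involutory automorphism with at most $n$ fixed points. By \L o\'s's Theorem it holds in almost all $G_i$. These groups lie in the elementary class $\CC_m$, and hence so does $G$. \qed

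\begin{remark}
The following example from \cite{GR2} shows that no exponent in Theorem \ref{ThmMain} can be taken below $3$. Let $n\ge4$ be a power of $2$. The simple group $\mathrm{SL}_2(n)$ has order $n^3-n$ and contains an involution whose centralizer has order $n$, while its only nilpotent subnormal subgroup is the trivial one.
\end{remark}

Since the bound is polynomial, it remains meaningful when the centralizer is infinite. Let $G$ be an ultraproduct of finite groups $G_i$ whose orders tend to infinity along the ultrafilter. The {\em coarse dimension} $\delta(X)$ of an ultraproduct $X$ of non-empty finite sets $X_i$ is the ultralimit of $\log|X_i|/\log|G_i|$. Applying the last assertion of Theorem \ref{ThmMain} in each factor, we obtain:

\begin{cor}
Let $G$ be as above, and let $\alpha$ be an ultraproduct of involutory automorphisms of the $G_i$. Then $G$ has internal normal subgroups $H$ and $D$ such that $H'\le D\le Z(H)$ and
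$$
\delta(G/H)+\delta(D)\le20\,\delta(C_G(\alpha)).
$$
\end{cor}

One can also force the derived subgroup into the centralizer, as in \cite[Lemma 2.13]{HP}, although the subgroup we obtain is only subnormal.

\begin{cor}
A periodic group $G$ with an involutory automorphism $\alpha$ such that $|C_G(\alpha)|\le n$ has an $\alpha$-invariant subnormal subgroup $K$ of class two and index at most $n^{25}$ with $K'\le C_G(\alpha)$.
\end{cor}
\pf Let $H$ be given by Theorem \ref{ThmMain}(2) and let $K=[H,\alpha]$, a normal subgroup of $H$. Each finite $\alpha$-invariant subgroup $X$ of $H$ has at least $|X|/n$ elements in $K$. As $H$ is locally finite, it follows that $|H:K|\le n$. The group $K$ has class two and is generated by elements inverted by $\alpha$. For any two such elements we have $[u,v]^\alpha=[u^{-1},v^{-1}]=[u,v]$, and these commutators generate $K'$. \qed

\section{The derived subgroup of $[G,\alpha]$}

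Belyaev and Sesekin proved that $[G,\alpha]'$ is finite if $G$ is periodic and $C_G(\alpha)$ is finite, see \cite[Fact 2.8]{HP}. In \cite[Corollary 2.17]{HP} its order is bounded in terms of $|C_G(\alpha)|$ and the exponent of $G$. We determine the right order of growth, using Wiegold's quantitative form \cite{Wie} of Schur's theorem.

\begin{fact}\label{FactWie}
If the center of a group $R$ has index at most $m$, then $|R'|\le m^{\frac12\log m}$.
\end{fact}

\begin{theorem}\label{ThmComm}
If $G$ is a periodic group with an involutory automorphism $\alpha$ such that $|C_G(\alpha)|\le n$, then
$$
|[G,\alpha]'|\le n^{260\log n}.
$$
\end{theorem}
\pf By local finiteness, $[G,\alpha]'$ is the directed union of the groups $[X,\alpha]'$, where $X$ ranges over the finite $\alpha$-invariant subgroups. So we may assume that $G$ is finite. Let $H$ be a characteristic subgroup with $w_G(H)\le n^{20}$. If $n=1$, then $G=H$ is abelian, so assume that $n\ge2$. Put $M=H/H'$ and $R=[G,\alpha]$.

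The set $\{h^{-1}h^\alpha:h\in H\}$ has at least $|H|/n$ elements. Its image in the abelian group $M$ is thus a subgroup of index at most $n$, and this subgroup is inverted by $\alpha$. Likewise, every conjugate of $\alpha$ in $G\rtimes\langle\alpha\rangle$ inverts a subgroup of $M$ of index at most $n$. An element $t=g^{-1}g^\alpha=\alpha^g\alpha$ centralizes the intersection of two such subgroups, whence $|[M,t]|=|M:C_M(t)|\le n^2$.

The group $RH/H$ has order at most $n^{20}$, so it is generated by the images of elements $t_1,\dots,t_l$ of this form, with $l\le20\log n$. Since $H$ acts trivially on $M$, we have $[M,R]=[M,t_1]\cdots[M,t_l]$. Therefore the normal subgroup $N=[H,R]H'$ has order at most $n^{20+40\log n}$. Modulo $N$, the subgroup $R\cap H$ is central in $R$, and it has index at most $n^{20}$. Fact \ref{FactWie} gives $|R'N/N|\le n^{200\log n}$, and the bound follows as $\log n\ge1$. \qed

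\begin{remark}
Only the constant in Theorem \ref{ThmComm} can be improved. Let $U$ be an elementary abelian group of order $n=3^d$, let $J$ be the augmentation ideal of $\mathbb F_3[U]$, and put $M=\mathbb F_3[U]/J^3$ and $G=M\rtimes U$. Inversion on $U$ extends to a ring automorphism $\sigma$ of $M$. Let $\alpha$ act as inversion on $U$ and as $-\sigma$ on $M$.

The factors $J^i/J^{i+1}$ for $i=0,1,2$ have dimensions $1$, $d$ and $d(d+1)/2$, and $\alpha$ acts on them as $-1$, $1$ and $-1$. Hence $|C_G(\alpha)|=n$. The group $G$ is generated by $U$ and the element $1$ of $M$. These generators have odd order and are inverted by $\alpha$, so $G=[G,\alpha]$. Finally, $G'=J/J^3$ has order at least $3^{d^2/2}=n^{\frac12\log_3n}$.

The direct product of $G$ with an infinite elementary abelian $3$-group inverted by $\alpha$ is an infinite example, and it coincides with its FC-center. So neither $[G,\alpha]$ nor $\FC(G)$ satisfies a polynomial bound as in Theorem \ref{ThmMain}.
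\end{remark}

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan and T. Ziegler, {\em On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{BF} R. Brauer and K. A. Fowler, {\em On groups of even order}, Ann. of Math. 62 (1955), 565--583.

\bibitem{CD} A. Chermak and A. Delgado, {\em A measuring argument for finite groups}, Proc. Amer. Math. Soc. 107 (1989), 907--914.

\bibitem{CM} A. Cohen and G. Moshkovitz, {\em Structure vs. randomness for bilinear maps}, Discrete Anal. (2022), Paper No. 12.

\bibitem{Cor} C. Cornut, {\em On Harder--Narasimhan filtrations and their compatibility with tensor products}, Confluentes Math. 10 (2018), 3--49.

\bibitem{Der} H. Derksen, {\em The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory 16 (2022), 1071--1097.

\bibitem{Eb} S. Eberhard, {\em Commuting probabilities of finite groups}, Bull. Lond. Math. Soc. 47 (2015), 796--808.

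\bibitem{GM} R. M. Guralnick and A. Mar\'oti, {\em Average dimension of fixed point spaces with applications}, Adv. Math. 226 (2011), 298--308.

\bibitem{GR1} R. M. Guralnick and G. R. Robinson, {\em On the commuting probability in finite groups}, J. Algebra 300 (2006), 509--528.

\bibitem{GR2} R. M. Guralnick and G. R. Robinson, {\em Variants of some of the Brauer--Fowler theorems}, arXiv:1807.00965.

\bibitem{HarMei} B. Hartley and T. Meixner, {\em Periodic groups in which the centralizer of an involution has bounded order}, J. Algebra 64 (1980), 285--291.

\bibitem{HP} N. Hempel and D. Palac\'in, {\em Centralizers in pseudo-finite groups}, arXiv:1702.08173.

\bibitem{Kempf} G. R. Kempf, {\em Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{KM} E. I. Khukhro and N. Yu. Makarenko, {\em Large characteristic subgroups satisfying multilinear commutator identities}, J. Lond. Math. Soc. 75 (2007), 635--646.

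\bibitem{Lam} A. Lampert, {\em Slice rank and analytic rank for trilinear forms}, Discrete Anal. (2025), Paper No. 25.

\bibitem{Mann} A. Mann, {\em Finite groups containing many involutions}, Proc. Amer. Math. Soc. 122 (1994), 383--385.

\bibitem{Neu} P. M. Neumann, {\em Two combinatorial problems in group theory}, Bull. Lond. Math. Soc. 21 (1989), 456--458.

\bibitem{Sab} L. Sabatini, {\em Nilpotent subgroups of class $2$ in finite groups}, arXiv:2107.13506.

\bibitem{Shunkov} V. P. Shunkov, {\em On periodic groups with an almost regular involution}, Algebra i Logika 11 (1972), 470--493.

\bibitem{Tho} J. G. Thompson, {\em A replacement theorem for $p$-groups and a conjecture}, J. Algebra 13 (1969), 149--151.

\bibitem{Wie} J. Wiegold, {\em Multiplicators and groups with finite central factor-groups}, Math. Z. 89 (1965), 345--347.

\end{thebibliography}

\end{document}
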